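\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\w{\mathcal W}
\def\D{\mathcal D}
\def\p{\partial}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Failure of Minkowski type inequalities]{Failure of the anisotropic Minkowski and Alexandrov--Fenchel inequalities for mean convex and $k$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the anisotropic Minkowski inequality, which holds for star-shaped $F$-mean convex hypersurfaces in $\R^{n+1}$, is false without star-shapedness. For every large $n$ we construct a smooth, non-symmetric Wulff shape and a smooth, connected, embedded, strictly $F$-mean convex hypersurface which violates it by a factor of order $\sqrt n$. As an application, for every $k$ the Alexandrov--Fenchel inequality between two consecutive mixed volumes fails for $k$-convex domains in high dimensions.
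\end{abstract}

\maketitle

\section{Introduction}

Let $\w=\p L\subset\R^{n+1}$ be a Wulff shape, that is, a smooth closed hypersurface with positive principal curvatures which encloses the origin, and let $F$ be its support function. For a compact domain $K$ with smooth boundary $M$ and outward unit normal $\nu$, put $V_{(0)}(K,L)=\Vol(K)$ and
\begin{equation}\label{mixed}
V_{(i)}(K,L)=\frac{1}{(n+1)\binom{n}{i-1}}\int_M\sigma_{i-1}(\kappa^F)F(\nu)\,d\mu,\qquad 1\le i\le n+1.
\end{equation}
Here $\kappa^F$ are the anisotropic principal curvatures (see Section \ref{sec2}) and $\sigma_j$ are the elementary symmetric functions. If $K$ is convex, these numbers are the mixed volumes of $K$ and $L$, and the Alexandrov--Fenchel inequalities \cite[Chapter 7]{Sc} give
\begin{equation}\label{AFk}
V_{(k+1)}(K,L)^{n+1-k}\ge V_{(k)}(K,L)^{n-k}\Vol(L),\qquad 1\le k\le n-1.
\end{equation}
The case $k=1$ is the Minkowski inequality
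\begin{equation}\label{Mink}
V_{(2)}(K,L)^n\ge V_{(1)}(K,L)^{n-1}\Vol(L).
\end{equation}
It bounds the total anisotropic mean curvature from below in terms of the anisotropic area.

We call $M$ strictly $F$-mean convex if $H_F=\sigma_1(\kappa^F)>0$, and strictly $k$-convex with respect to $\w$ if $\sigma_j(\kappa^F)>0$ for $1\le j\le k$. A long-standing question is whether $k$-convexity alone is enough for \eqref{AFk}. When $L$ is the unit ball, the question goes back to Trudinger \cite{Tr}, whose argument is incomplete (see \cite{GL}). Guan--Li \cite{GL} proved \eqref{AFk} for star-shaped $k$-convex domains with the flows of Gerhardt \cite{Ge} and Urbas \cite{Ur}, and Chang--Wang \cite{CW} obtained versions with non-sharp constants for $(k+1)$-convex domains. For outward minimizing domains, \eqref{Mink} is due to Huisken; see \cite{FS,AFM}. Very recently Li--Li \cite{LL}, Fogagnolo--Mazzieri \cite{FM} and Luo--Wei \cite{LW} proved \eqref{Mink} for all mean convex surfaces in $\R^3$, confirming \cite[Conjecture 9]{CEK}.

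For a general Wulff shape, the problem of extending \eqref{AFk} to non-convex domains was taken up by Xia \cite{X}. He proved the convergence of the inverse anisotropic mean curvature flow and deduced \eqref{Mink} for star-shaped $F$-mean convex hypersurfaces, in every dimension and for every $\w$, centrally symmetric or not. Outward $F$-minimizing domains were treated by Xia--Yin \cite{XY}. Bounds with non-sharp constants are provided by the recent anisotropic Michael--Simon inequalities \cite{FT,DGPR}.

In view of these results one may expect that star-shapedness serves only to make the flow run. The first aim of this paper is to show that it cannot be dropped from Xia's theorem.

\begin{theorem}\label{thm1}
Let $n\ge 25600$. There exist a Wulff shape $\w=\p L\subset\R^{n+1}$ and a smooth, closed, connected, embedded, strictly $F$-mean convex hypersurface $M=\p K$ such that
\[
V_{(2)}(K,L)^n<\frac{160}{\sqrt n}\,V_{(1)}(K,L)^{n-1}\Vol(L).
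\]
In particular, the Minkowski inequality \eqref{Mink} fails for $M$.
\end{theorem}

The body $L$ is a smoothing of the product of a tetrahedron $\Delta\subset\R^3$ and a ball. The domain $K$ comes from the product of a ball and a union of lattice translates of a multiple of $\Delta$. This union is a stack of $N$ corrugated ribbons, where $N$ is about $2n$. If the ribbons simply ended at their long edges, each would contribute a fixed amount of mean curvature per unit length. The key point is that the edges can be woven together so that the whole stack contributes only $O(\sqrt N)$, without losing the lower bound for the mean curvature. We reduce this to a matching problem in $\Z^2$ and solve it explicitly.

The second aim is to show that the same phenomenon occurs at every order.

\begin{theorem}\label{thm2}
Let $k\ge2$ and $n+1-k\ge25600$. There exist a Wulff shape $\w=\p L\subset\R^{n+1}$ and a smooth, closed, connected, embedded hypersurface $M=\p K$, strictly $k$-convex with respect to $\w$, such that
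\[
V_{(k+1)}(K,L)^{n+1-k}<\frac{160}{\sqrt{n+1-k}}\,V_{(k)}(K,L)^{n-k}\Vol(L).
\]
In particular, \eqref{AFk} fails for $M$.
\end{theorem}

As far as we know, these are the first counterexamples to \eqref{AFk} among $k$-convex domains, for any $k$ and any Wulff shape. Our Wulff shapes are not centrally symmetric, and we do not decide the case of the ball.

The paper is arranged as follows. Section \ref{sec2} collects some facts on anisotropic curvatures. In Section \ref{sec3} we solve the matching problem, and in Section \ref{sec4} we use the solution to build a non-smooth counterexample. In Section \ref{sec5} we smooth it and prove Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec6}. Section \ref{sec7} discusses what remains open.

\section{Anisotropic curvatures}\label{sec2}

We extend $F$ to a $1$-homogeneous function on $\R^{n+1}$ and write $D$ for Euclidean derivatives. For $\xi\ne0$, the Hessian $D^2F(\xi)$ is nonnegative with kernel $\R\xi$. The inverse of its restriction to $\xi^\perp$ is an inner product $g_\xi$ on $\xi^\perp$. If $|\xi|=1$, then $g_\xi$ is the second fundamental form of $\w$ at the point $DF(\xi)$.

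The anisotropic normal of $M$ is $\nu_F=DF(\nu)$, and $\kappa^F$ are the eigenvalues of $d\nu_F$. Suppose that $M$ is a regular level set of a function $\Psi$, oriented by $D\Psi$. Then $\kappa^F$ are the eigenvalues of $D^2\Psi|_{TM}$ with respect to $g_{D\Psi}$, and $H_F$ equals
\[
H_F[\Psi]:=\dv DF(D\Psi)=\tr\big(D^2F(D\Psi)\,D^2\Psi\big).
\]
The cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is open, and a vector stays in it when its entries are increased.

\begin{lemma}\label{linalg}
Consider a compact family of quadruples $(E,g,A,B)$, where $E$ is a hyperplane in a fixed Euclidean space, $g$ is an inner product on $E$, and $A,B$ are symmetric bilinear forms on $E$ with $B\ge0$. Assume that each quadruple satisfies one of the following:
\begin{itemize}
\item[(i)] $B$ has rank at least $k$;
\item[(ii)] $B$ has rank $k-1$ and $\tr_g(A|_{\ker B})>0$.
\end{itemize}
Then there is $\lambda>0$ such that, for every quadruple, each symmetric form $A'\ge A+\lambda B$ has its eigenvalues with respect to $g$ in $\Gamma_k$.
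\end{lemma}

\begin{proof}
Fix a quadruple and diagonalize $B$ in a $g$-orthonormal basis. We have $\sigma_j(A+\lambda B)=\lambda^j\sigma_j(B)+O(\lambda^{j-1})$, and in case (ii)
\[
\sigma_k(A+\lambda B)=\lambda^{k-1}\sigma_{k-1}(B)\tr_g(A|_{\ker B})+O(\lambda^{k-2}).
\]
So some $\lambda$ works for this quadruple. By openness it works for the nearby ones, and by monotonicity so does every larger $\lambda$. The lemma follows by compactness.
\end{proof}

We also need the Steiner formula with an explicit range of validity.

\begin{lemma}\label{steiner}
Assume that the principal curvatures of $\w$ are at least $c>0$, and that $\<\nu(X),X'-X\>\le C|X'-X|^2$ for all $X\in M$ and $X'\in K$. Then
\[
\Vol(K+tL)=\sum_{i=0}^{n+1}\binom{n+1}{i}V_{(i)}(K,L)\,t^i\qquad\text{for } 0\le t<\frac{c}{2C}.
\]
\end{lemma}

\begin{proof}
Blaschke's rolling theorem gives $\<\nu,\nu_F-\xi\>\ge\frac c2|\nu_F-\xi|^2$ for $\xi\in L$. Suppose that $X+s\nu_F(X)=X'+s\xi$ with $X'\in K$, $\xi\in L$ and $0<s\le t$. Then
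\[
C|X'-X|^2\ge\<\nu(X),X'-X\>\ge\frac{c}{2s}|X'-X|^2,
\]
so $X'=X$ and $\xi=\nu_F(X)$. Hence $(X,s)\mapsto X+s\nu_F(X)$ maps $M\times(0,t]$ injectively into $(K+tL)\setminus K$. It is onto: if $s$ is the least number with $Y\in K+sL$, then $Y-sL$ touches $K$ from outside. Since $\kappa^F_i\ge-2C/c$, the Jacobian $F(\nu)\prod_i(1+s\kappa_i^F)$ is positive. Integrating it gives the formula.
\end{proof}

\section{A matching problem in the plane}\label{sec3}

Let $\square=\{0,1\}^2$. We say that a finite set $P\subset\Z^2$ has the \emph{matching property} if for each $b\in\square$ there is an injective map
\[
\iota_b:P\to\Z^2\setminus(P+b)\qquad\text{with}\qquad \iota_b(x)\in x+\square .
\]
This forces $|P+\square|\ge2|P|$. A union of $N$ horizontal rows at mutual distance at least two has the matching property, with $|P+\square|-2|P|=2N$. We now modify the rows near their ends so that the excess drops to $O(\sqrt N)$.

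\begin{prop}\label{planar}
Let $q,\ell$ be positive integers and $N=2q(2q+1)$. There is a set $P$ with the matching property such that
\begin{gather*}
|P+\square|=2|P|+8q,\qquad |P|=4N\ell+O(1),\\
|P+\square+\square|-|P+\square|=4\ell+O(1),
\end{gather*}
where the terms $O(1)$ are bounded in terms of $q$ alone.
\end{prop}

\begin{proof}
\emph{Step 1. Construction.} For $1\le j\le q$ let $a_j=2\ell+4j$ and $c_j=a_j-2$. A \emph{bundle} consists of the boundaries of the rectangles $[-a_j,a_j]\times[-2j,2j]$ and of the \emph{axis} $[-a_q-2,a_q+2]\times\{0\}$. Take the $2q$ translates of this bundle by $(0,(4q+2)i)$, $0\le i<2q$. Their horizontal segments lie at $N$ consecutive even heights. Add $2q$ \emph{columns}: these are the vertical segments with abscissae $\pm c_j$ which reach from two units below the lowest of these heights to two units above the highest. See Figure \ref{fig}.

\begin{figure}[ht]
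\begin{tikzpicture}[scale=0.36]
\draw (12,4)--(0,4)--(0,-4)--(12,-4);
\draw (12,2)--(4,2)--(4,-2)--(12,-2);
\draw (-2,0)--(12,0);
\draw (2,-5.5)--(2,5.5);
\draw (6,-5.5)--(6,5.5);
\draw[line width=2pt] (-2,0)--(0,0)--(0,4)--(2,4)--(2,5.5);
\draw[line width=2pt] (2,-5.5)--(2,0)--(4,0)--(4,2)--(6,2)--(6,5.5);
\draw[line width=2pt] (6,-5.5)--(6,0)--(12,0);
\end{tikzpicture}
\caption{The left end of one bundle for $q=2$, with two columns. The edges of $J$ are drawn thick.}\label{fig}
\end{figure}

We regard the union as a graph $\mathcal G$ with vertices in $(2\Z)^2$ and edges of length two. It has $8q$ vertices of degree one, namely the ends of the axes and of the columns. The other vertices have degree two or four, and those of degree four are called \emph{crossings}. Let $P$ be the set of all lattice points on $\mathcal G$ except the crossings.

\emph{Step 2. Counting.} Let $N_v$, $N_e$, $N_c$ be the numbers of vertices, edges and crossings. The set $P+\square$ is the disjoint union of the blocks $v+\square$ over all vertices $v$. Thus
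\[
|P+\square|=4N_v,\qquad |P|=N_v+N_e-N_c,\qquad 2N_e=2N_v+2N_c-8q,
\]
which gives the first formula. In the strip $|x_1|\le2\ell$ the set $P$ consists of $N$ full rows at consecutive even heights, and it has $O(1)$ points outside the strip. This gives the other two formulae.

\emph{Step 3. An orientation.} We name the edges at a vertex N, E, S, W according to their directions. Start with the set of all edges on the axes and columns. Let $J$ be its symmetric difference with the boundaries of
\[
[-a_j,-c_j]\times[0,2j]\quad\text{and}\quad[c_j,a_j]\times[-2j,0],\qquad 1\le j\le q,
\]
and of their translates in the other bundles. These boundaries are disjoint cycles of $\mathcal G$. At the crossings $(-a_j,0)$, $(-c_j,2j)$, $(c_j,0)$ and their translates, the edges in $J$ are W and N. At $(a_j,0)$, $(c_j,-2j)$, $(-c_j,0)$ and their translates they are S and E. At all other crossings they are S and N. Therefore:
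\begin{itemize}
\item[(a)] At a crossing, $J$ contains exactly one of W, S and exactly one of N, E.
\item[(b)] At a vertex of degree two, $J$ contains both edges or neither. It contains both at the upper left and lower right corners of the rectangles of a bundle, and neither at their other corners.
\end{itemize}
Orient the edges of $J$ to the left or downwards, and all other edges to the right or upwards. Thus an edge W or S is incoming if and only if it is not in $J$, and an edge N or E is incoming if and only if it is in $J$.

\emph{Step 4. The matching.} The set $P$ is symmetric about a vertical and a horizontal line, so it suffices to construct $\iota_b$ for $b=(0,0)$. For each vertex $v$, we map into the block $v+\square$ the midpoints of the incoming edges, and also $v$ itself if $v\in P$. We denote the points of the block by their offsets from $v$. The offset $(0,0)$ belongs to $P$ unless $v$ is a crossing. The offset $(1,0)$ belongs to $P$ if and only if $v$ has an edge E, and $(0,1)$ does if and only if $v$ has an edge N. The offset $(1,1)$ never does.

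At a crossing there are two incoming edges by (a). We send the midpoint of the one among W, S to $(0,0)$, and that of the one among N, E to $(1,1)$.

At any other vertex we send the midpoint of an incoming edge W to $(0,1)$, of an incoming edge S to $(1,0)$, and of an incoming edge N or E to $(1,1)$. By (b), W is not incoming if N is present, S is not incoming if E is present, and N, E are not both incoming. So the images are distinct and lie outside $P$. Of the points of the block outside $P$, they occupy two out of three at an upper right corner, none out of one at a lower left corner, and at most one out of at least two in all other cases. Hence one point is left, and we send $v$ to it.

In each case $x$ is sent to a point of $x+\square$. Since the blocks are disjoint, the map is injective.
\end{proof}

\section{A crystalline counterexample}\label{sec4}

Write $y=(y_0,y_1,y_2,y_3)\in\R^4$ and $\deg y=y_0+y_1+y_2+y_3$. We identify $\R^3$ with the hyperplane $\{\deg x=0\}$ through the coordinates $x_1,x_2,x_3$. The tetrahedron
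\[
\Delta=\{x\in\R^3:\ x_i\ge-\tfrac14\ \text{ for }i=0,1,2,3\}
\]
has volume $\frac16$. Let $h$ be its support function. The map $\pi(y)=(y_1+y_3,y_2+y_3)$ sends the basis vectors $e_0,\dots,e_3$ to the four points of $\square$. With $P$ as in Proposition \ref{planar} and a positive integer $R$, define
\begin{gather*}
S=\{a\in\Z^4:\ \deg a=0,\ \pi(a)\in P,\ 0\le a_3<R\},\\
d(x)=\min_{a\in S}\ \max_{0\le i\le3}4(a_i-x_i).
\end{gather*}
Then $\{d\le t\}=S+t\Delta$, and $h(Dd)=1$ almost everywhere. Put $v(t)=\Vol(S+t\Delta)$.

Let $U=S+[0,\infty)^4$, $I=U\cap\Z^4$ and $I_j=\{a\in I:\deg a=j\}$. The boundary $\p U$ is tiled by the three-dimensional unit cubes
\[
Q_i(a)=a+\{\theta\in[0,1]^4:\theta_i=0\},\qquad a\in I,\quad a-e_i\notin I.
\]
We call $i$ the type and $\deg a$ the degree of $Q_i(a)$. The number of cubes of type $i$ and degree $j$ is $m_j=|I_j|-|I_{j-1}|$, for each $i$. The projection $y\mapsto x=y-\frac14(\deg y)(1,1,1,1)$ maps $\p U$ bijectively onto $\R^3$. It satisfies $d(x)=\deg y$ and has Jacobian $\frac14$ on each cube.

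\begin{lemma}\label{count}
For $0<s<1$ we have
\begin{equation}\label{vprime}
v'(2+s)=\tfrac12(1-s)^2m_0+\big(\tfrac12+s-s^2\big)m_1+\tfrac12s^2m_2 .
\end{equation}
Moreover, with error terms depending only on $q$,
\[
m_0=R|P|,\qquad 0\le m_1-m_0\le8qR+|P|,\qquad 0\le m_2\le4R\ell+O(R+\ell).
\]
\end{lemma}

\begin{proof}
The tiling gives $v(t)=\sum_jm_j\Vol\{\theta\in[0,1]^3:\theta_1+\theta_2+\theta_3\le t-j\}$, and \eqref{vprime} follows. A lattice point of given degree is determined by $(\pi(a),a_3)\in\Z^3$, and every value occurs. Hence $|I_0|=R|P|$. Over each point of $P+\square$, the coordinate $a_3$ takes $R$ or $R+1$ values on $I_1$, and the latter happens only over $P+\pi(e_3)$. Thus
\[
R|P+\square|\le|I_1|\le R|P+\square|+|P|,\qquad |I_2|\le(R+2)|P+\square+\square|.
\]
Now apply Proposition \ref{planar}.
\end{proof}

The next lemma turns the matching property into a lower bound for the crystalline mean curvature of the level sets of $d$. The vector fields in its proof are continuous analogues of normalized flows on products of chains \cite{Ha}.

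\begin{lemma}\label{calib}
Let $0<s_0<\frac12$ and $\Lambda=s_0/(1-s_0^2/2)$. There is a measurable field $Z:\{d<2+s_0\}\to\Delta$ such that $\<Z,Dd\>=1$ almost everywhere and
\begin{equation}\label{divZ}
\int\<Z,D\varphi\>\,dx\le\Lambda\int\varphi\,dx
\end{equation}
for all Lipschitz functions $\varphi\ge0$ with compact support in $\{d<2+s_0\}$.
\end{lemma}

\begin{proof}
Fix a type $i$ and let $b=\pi(e_i)$. For $a\in S$ define $j=j(a)$ by $\pi(a+e_j)=\iota_b(\pi(a))$. Then $a+e_j-e_i\notin S=I_0$, so $j\neq i$ and $Q_i(a+e_j)$ is a cube of the tiling. If $a+e_{j(a)}=a'+e_{j(a')}$, then $\pi(a)=\pi(a')$ because $\iota_b$ is injective. It follows that $j(a)=j(a')$ and $a=a'$. We may therefore join each cube $Q_i(a)$ of degree $0$ to its own partner $Q_i(a+e_j)$. All the remaining cubes have degree at least $1$.

In this way $\p U$ is tiled by boxes. After a translation and a permutation of the coordinates, each box is $[0,1]^2\times[0,c]$ with $c\in\{1,2\}$, and its part where $\deg y<2+s_0$ is contained in $\{\theta_1+\theta_2+\theta_3<c+s_0\}$. On this set put
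\[
r=\theta_1+\theta_2,\qquad s=r+\theta_3-c,\qquad f(r)=\min(r,2-r).
\]
Let $\xi=(\theta_1,\theta_2)/r$ if $r<1$ and $\xi=(1-\theta_1,1-\theta_2)/(2-r)$ if $r>1$. Then $\xi_1+\xi_2=1$ and $\dv\xi=f'/f$. Define $Y=(\alpha\xi,1-\alpha)$, where $\alpha=0$ for $s\le0$, while for $s>0$
\[
\alpha(r,s)=\frac{s}{f(r)}\quad\text{if }c=1,\qquad
\alpha(r,s)=\frac{s}{(1-s^2/2)f(r)}\int_r^2f\quad\text{if }c=2 .
\]
We check that $\alpha\le1$. Note that $r\ge s$. If $c=1$, then also $r\le1+s\le2-s$, so $f(r)\ge s$. If $c=2$ and $r\le1$, then $\int_r^2f=1-r^2/2$ and $\alpha\le s/r$. If $c=2$ and $r\ge1$, then $\alpha=s f(r)/(2-s^2)$. So the components of $Y$ are nonnegative, and their sum is $1$.

The normal components of $Y$ are continuous across $\{r=1\}$ and $\{s=0\}$. Elsewhere
\[
\dv Y=\frac{\p_r(f\alpha)}{f}\in\Big\{0,\ -\frac{s}{1-s^2/2}\Big\},
\]
so $\dv Y\ge-\Lambda$. On the faces $\theta_1=1$ and $\theta_2=1$ the corresponding component of $\xi$ vanishes. On the face $\theta_3=c$ we have $r=s$ and $\alpha=1$. Hence $Y$ has no outward flux through any face, and the divergence theorem gives $\int\<Y,D\varphi\>\le\Lambda\int\varphi$ on the box.

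On a box of type $i$, regard $Y$ as a vector in $\R^4$ with $Y_i=0$, and let $Z=Y-\frac14(1,1,1,1)$ be its projection to $\R^3$. Then $Z\in\Delta$ and $\<Z,Dd\>=\deg Y=1$. Summing over the boxes gives \eqref{divZ}.
\end{proof}

From now on $n\ge25600$ and $p=n-2$. We write points of $\R^{n+1}$ as $X=(x,z)\in\R^3\times\R^p$. Let $\omega_p$ be the volume of the unit ball $B^p$, and let $L_0=\Delta\times B^p$.

\begin{prop}\label{crystal}
One can choose $q,\ell,R$, and numbers $0<\delta<\frac14$ and $\rho>10$ with
\begin{equation}\label{room}
\frac{\delta}{1-\delta^2/2}<\frac{p-1}{\rho},
\end{equation}
such that $V(s)=\omega_p(\rho+s)^p\,v(2+\delta+s)$ satisfies $V'(0)>0$, $V''(0)>0$ and
\begin{equation}\label{ratio}
\Big(\frac{V''(0)}{nV'(0)}\Big)^n\frac{V'(0)}{(n+1)\Vol(L_0)}<\frac{155}{\sqrt n}.
\end{equation}
\end{prop}

\begin{proof}
Take $q=\lceil\sqrt{n/2}\,\rceil$, so that $N\ge2n$. Put
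\[
R=\Big\lceil\frac{|P|}{8q}\Big\rceil,\qquad \delta=\frac nR,\qquad \rho=\frac{(p-1)(1-\delta)}{\delta},
\]
and let $\ell\to\infty$ with $n$ fixed. Then $\delta\to0$, $\rho\delta\to p-1$, and \eqref{room} holds. Lemma \ref{count} gives
\[
m_0\delta^2\to8qn^2,\qquad 0\le\frac{m_1-m_0}{\delta m_0}\le\frac2n+o(1),\qquad 0\le\frac{m_2}{m_0}\le\frac1{2n}+o(1).
\]
At the point $2+\delta$ we have $v\le m_0\Vol(3\Delta)$, and by \eqref{vprime}
\[
v'=(1+o(1))m_0,\qquad v''=m_1-m_0+\delta(m_0-2m_1+m_2).
\]
Hence $\rho v''/m_0$ lies between $1-p+o(1)$ and $1-p+\frac52+o(1)$. Since
\[
V'(0)=\omega_p\rho^p\Big(v'+\frac{pv}{\rho}\Big),\qquad
V''(0)=\omega_p\rho^p\Big(v''+\frac{2pv'}{\rho}+\frac{p(p-1)v}{\rho^2}\Big),
\]
we obtain $V'(0)=(1+o(1))\omega_p\rho^pm_0$ and
\[
n-1+o(1)\le\frac{\rho V''(0)}{V'(0)}\le n+\frac32+o(1).
\]
Now $\Vol(L_0)=\omega_p/6$. So the upper limit of the left side of \eqref{ratio} is at most
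\[
e^{3/2}\lim\frac{6m_0}{(n+1)\rho^2}=\frac{48e^{3/2}\,q\,n^2}{(n+1)(n-3)^2}.
\]
Finally $48e^{3/2}<216$, $q\le0.714\sqrt n$ and $n^3\le1.001\,(n+1)(n-3)^2$. The product of these three constants is less than $155$.
\end{proof}

\section{Failure of the Minkowski type inequality}\label{sec5}

In this section we prove Theorem \ref{thm1}. Fix the data of Proposition \ref{crystal}, and put $t_0=2+\delta$ and
\[
\Psi_0(x,z)=\max\{d(x)-t_0,\ |z|-\rho\},\qquad F_0(\zeta,\omega)=h(\zeta)+|\omega|.
\]
Then $F_0$ is the support function of $L_0$, $F_0(D\Psi_0)=1$ almost everywhere, and $V(s)=\Vol\{\Psi_0\le s\}$. By \eqref{room} we can fix $0<\e_0<\delta/3$ such that
\begin{equation}\label{room2}
\Lambda:=\frac{s_0}{1-s_0^2/2}<\frac{p-1}{\rho+\e_0},\qquad\text{where } s_0=\delta+3\e_0 .
\end{equation}
We work on the compact set $\D=\{\Psi_0\le\e_0\}$.

We first smooth $d$ by one implicit step of a regularized total variation flow. This device is familiar from the theory of crystalline flows; see Chambolle \cite{Ch}, Giga--Po\v z\'ar \cite{GP} and Chambolle--Novaga \cite{CN}.

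\begin{lemma}\label{resolvent}
Let $G_j\in C^\infty(\R^3)$ have positive definite Hessians and converge to $h$ locally uniformly. Let $\gamma>0$. For all large $j$ there is $u\in C^\infty(\R^3)$ such that on $\{d\le t_0+\e_0\}$
\[
|u-d|<\gamma,\qquad h(Du)\le1,\qquad \dv DG_j(Du)>-\Lambda-\gamma .
\]
\end{lemma}

\begin{proof}
The functions $f=\min(d,t_0+3\e_0)$ and $f_1=\min(d,t_0+2\e_0)$ are constant outside a compact set, so we may regard them as functions on a large flat torus $T$. Modify $G=G_j$ outside a neighbourhood of $\{h\le1\}$ so that its Hessian lies between two positive constants. For $\tau>0$ let $u$ minimize $\int_T\tau G(Du)+\frac12(u-f)^2$. It is a weak solution of
\begin{equation}\label{EL}
u-\tau\dv DG(Du)=f .
\end{equation}
We have $f(x+t\xi)\le f(x)+t$ for $\xi\in\Delta$ and $t>0$. By translation invariance and the comparison principle, the same holds for $u$. Thus $h(Du)\le1$, and the modification of $G$ plays no role. The De Giorgi--Nash and Schauder estimates \cite{GT} give $u\in C^2(T)$.

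Let $\eta_j=\sup_{h\le1}|G_j-h|$, which we may assume to be at most $1$. Comparing $u$ with $f$ in the functional gives $\int_T(u-f)^2\le6\tau\Vol(T)$. The Lipschitz constants are uniformly bounded, so we can fix $\tau$, independently of $j$, such that $|u-f|<\min(\gamma,\e_0)$.

Let $\varphi=(f_1-u-\tau\Lambda)_+$. Where $\varphi>0$ we have $f<u+\e_0<t_0+3\e_0-\tau\Lambda$. Hence $\varphi$ is admissible in \eqref{divZ}. Note that $h(Df_1)=\<Z,Df_1\>$ and $h(Du)\ge\<Z,Du\>$. By \eqref{EL} and the convexity of $G$,
\begin{align*}
\frac1\tau\int(f-u)\varphi=\int\<DG(Du),D\varphi\>
&\le\int_{\{\varphi>0\}}\big(G(Df_1)-G(Du)\big)\\
&\le\int\<Z,D\varphi\>+2\eta_j\Vol(T)\\
&\le\Lambda\int\varphi+2\eta_j\Vol(T).
\end{align*}
Since $f-u\ge\varphi+\tau\Lambda$ where $\varphi>0$, we get $\int\varphi^2\le2\tau\eta_j\Vol(T)$. By the Lipschitz bound, $\varphi\to0$ uniformly as $j\to\infty$. On $\{d\le t_0+\e_0\}$ we have $f=f_1=d$, and so $\dv DG(Du)\ge-\Lambda-\varphi/\tau$. It remains to mollify $u$. This preserves $h(Du)\le1$ and changes $u$ by an arbitrarily small amount in $C^2$.
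\end{proof}

Next we smooth $F_0$ and $\Psi_0$ together. Property (iii) below will be used again in Section \ref{sec6}.

\begin{prop}\label{smooth}
For every $\gamma>0$ there are a Wulff shape with $|F-F_0|\le\gamma$ on $\mathbb S^n$ and a constant $C_0$ with the following property. For every sufficiently large $\lambda$ there are $\Psi\in C^\infty(\R^{n+1})$ and $r_0>0$ such that on $\D$:
\begin{itemize}
\item[(i)] $|\Psi-\Psi_0|\le\gamma$ and $F(D\Psi)\le1+\gamma$;
\item[(ii)] $D\Psi\ne0$ where $z\ne0$, and $H_F[\Psi]>0$ wherever $D\Psi\ne0$;
\item[(iii)] at each point with $|z|\le r_0$ we have $D^2\Psi\ge-C_0\,\mathrm{Id}+\lambda\Pi$ for some orthogonal projection $\Pi$ of rank $p-1$.
\end{itemize}
\end{prop}

\begin{proof}
Approximate $L_0$ by smooth bodies of positive curvature \cite[Section 3.4]{Sc} and average their support functions over $O(p)$. This gives support functions $F_j(\zeta,\omega)=\Phi_j(\zeta,|\omega|)$ of Wulff shapes which converge to $F_0$. Fix $\e>0$, small in terms of $\gamma$ and $\rho$. The functions $G_j=\Phi_j(\cdot,\e)-\e$ satisfy the assumptions of Lemma \ref{resolvent}. Write $\p_2$ for the derivative of $\Phi_j$ in its scalar variable. By convexity,
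\[
\p_2\Phi_j(\zeta,\e)\ge\frac{\Phi_j(\zeta,\e)-\Phi_j(\zeta,0)}{\e}\to1
\]
uniformly on $\{h\le1\}$. Take $u$ from Lemma \ref{resolvent}, applied with a sufficiently small error and a large $j$, and set $F=F_j$. By \eqref{room2},
\begin{equation}\label{cone}
H_F\big[u(x)+\e|z|\big]=\dv DG_j(Du)+\frac{p-1}{|z|}\,\p_2\Phi_j(Du,\e)>0
\end{equation}
on $\D\cap\{z\ne0\}$. Put $C_0=1+\sup_\D|D^2u|$.

Given $\lambda\ge1$, let $r_0=\e/(2\lambda)$ and $\D'=\D\cap\{|z|\ge r_0\}$. For $0<\eta\le r_0$ define
\[
\Psi_1=u(x)-t_0+\e\sqrt{|z|^2+\eta^2},\qquad \Psi_2=\sqrt{|z|^2+\eta^2}-\rho .
\]
By \eqref{cone} we can fix $\eta$ so small that $H_F[\Psi_1]>0$ on $\D'$. Also $H_F[\Psi_2]>0$ on $\D'$, because $D^2\Psi_2\ge0$ has rank $p\ge2$. For large $\beta$ let
\[
\Psi=\frac1\beta\log\big(e^{\beta\Psi_1}+e^{\beta\Psi_2}\big),\qquad \theta_i=e^{\beta(\Psi_i-\Psi)} .
\]
Then $\theta_1+\theta_2=1$ and $D\Psi=\theta_1D\Psi_1+\theta_2D\Psi_2$. Since $F_0(D\Psi_i)\le1+\e$, property (i) holds with the above choices. The $z$-components of $D\Psi_1$ and $D\Psi_2$ are positive multiples of $z$, so $D\Psi\ne0$ where $z\ne0$.

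Consider first the part of $\D$ where $|z|\le r_0$. There the Hessian of $\e\sqrt{|z|^2+\eta^2}$ is nonnegative and has $p-1$ eigenvalues which are at least $\lambda$. Moreover $\Psi_1>\Psi_2+1$ there, as $\rho>10$. So $\Psi\to\Psi_1$ in $C^2$ as $\beta\to\infty$, and (iii) holds for large $\beta$. If $\lambda$ is large in terms of $F$ and $C_0$, then (iii) and Lemma \ref{linalg}, with $k=1$, give $H_F[\Psi]>0$ at the regular points of this part.

On $\D'$ we have
\begin{align*}
H_F[\Psi]={}&\sum_{i=1}^2\theta_i\tr\big(D^2F(D\Psi)D^2\Psi_i\big)\\
&+\beta\theta_1\theta_2\,D^2F(D\Psi)\big(D\Psi_1-D\Psi_2,\,D\Psi_1-D\Psi_2\big).
\end{align*}
Suppose that this is nonpositive at points $X_\beta\in\D'$ along a sequence $\beta\to\infty$. We may assume that $X_\beta\to X$ and $\theta_i(X_\beta)\to\bar\theta_i$. Let $\xi_i=D\Psi_i(X)$ and $\xi=\bar\theta_1\xi_1+\bar\theta_2\xi_2\ne0$. If $\bar\theta_1\bar\theta_2>0$ and $\xi_1,\xi_2$ are linearly independent, then $\xi_1-\xi_2\notin\R\xi$. In that case the last term tends to $+\infty$ while the sum stays bounded. Otherwise $\xi$ is a positive multiple of $\xi_i$ for each $i$ with $\bar\theta_i>0$. Then the sum has a positive limit, and the last term is nonnegative. Both cases give a contradiction, so (ii) holds for large $\beta$.
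\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For a convex body $L$ put
\[
c(L)=n\big(155\,n^{-1/2}(n+1)\Vol(L)\big)^{1/n}.
\]
Inequality \eqref{ratio} says that $V''<c(L_0)(V')^{1-1/n}$ at $s=0$. Choose a smooth function $\chi\ge0$ with compact support in $\mathcal J=(-\e_0/2,\e_0/2)$ such that
\begin{equation}\label{neg}
\int\chi\,\big(V''-c(L_0)(V')^{1-1/n}\big)\,ds<0 .
\end{equation}
Take any sequence $\gamma\to0$, with any corresponding $L$, $F$, $\Psi$ from Proposition \ref{smooth}. By (i), (ii) and Sard's theorem, for small $\gamma$ and almost every $s\in\mathcal J$ the set $K_s=\D\cap\{\Psi\le s\}$ lies in the interior of $\D$ and has smooth, strictly $F$-mean convex boundary. Let
\[
\mathcal A(s)=\int_{\p K_s}F(\nu)\,d\mu,\qquad \mathcal H(s)=\int_{\p K_s}H_FF(\nu)\,d\mu .
\]
By the coarea formula, the $F_0$-perimeter of $\{\Psi_0\le s\}$ equals $V'(s)$ for almost every $s$. The sets $K_s$ converge to $\{\Psi_0\le s\}$ in measure, so lower semicontinuity of the perimeter gives $\liminf\mathcal A(s)\ge V'(s)$ almost everywhere. On the other hand, by (i),
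\[
\int_{\mathcal J}\mathcal A\,ds=\int_{\D\cap\{\Psi\in\mathcal J\}}F(D\Psi)\,dX\le\int_{\mathcal J}V'\,ds+o(1).
\]
Therefore $\mathcal A\to V'$ in $L^1(\mathcal J)$.

The field $DF(D\Psi)$ is bounded. It is smooth and has positive divergence off the set $\{z=0\}$, which has codimension $p\ge2$. So we may integrate by parts:
\begin{align*}
\int\chi\mathcal H\,ds&=\int_\D\chi(\Psi)H_F[\Psi]F(D\Psi)\,dX\le(1+\gamma)\int_\D\chi(\Psi)H_F[\Psi]\,dX\\
&=-(1+\gamma)\int_\D\chi'(\Psi)F(D\Psi)\,dX=-(1+\gamma)\int\chi'\mathcal A\,ds .
\end{align*}
The last expression converges to $\int\chi V''\,ds$. By \eqref{neg}, the integral of $\chi\,(\mathcal H-c(L)\mathcal A^{1-1/n})$ is eventually negative. Since the sequence was arbitrary, the following holds for all sufficiently small $\gamma$, \emph{whatever the choice of $\lambda$}: there is a regular value $s$ of $\Psi$ with $\mathcal H(s)<c(L)\mathcal A(s)^{1-1/n}$.

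The function $t\mapsto t^{1-1/n}$ is subadditive, so some component $K$ of $K_s$ satisfies the same inequality. By \eqref{mixed} this means that
\begin{equation}\label{final}
V_{(2)}(K,L)^n<\frac{155}{\sqrt n}\,V_{(1)}(K,L)^{n-1}\Vol(L).
\end{equation}
Finally, $\p K$ is connected. Otherwise the complement of $K$ would have a bounded component, and $H_F$ would be negative at a point of its closure farthest from the origin.
\end{proof}

\section{Failure of the higher order inequalities}\label{sec6}

In this section we prove Theorem \ref{thm2}. We keep the notation of Section \ref{sec5} and construct the example in $\R^{n+k}=\R^{n+1}\times\R^{k-1}$, with coordinates $(X,y)$. Thus the present $n$ is the number $n+1-k$ of the theorem. The new Wulff shape is close to a cone over $L$, and the new domain is a thin neighbourhood of $K\times\{0\}$. Let $\Pi_y$ be the orthogonal projection onto the last factor.

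\emph{Step 1. The Wulff shapes.} For $0<a<\frac14$, define $\psi(y)\ge0$ by
\[
\sqrt{\psi(y)^2+a^2}+\sqrt{|y|^2+a^2}=1
\]
on the ball where this is solvable, and put $c_j=\frac{(j+k-1)!}{j!}\int\psi^j\,dy$. As $a\to0$ we have $\psi\to1-|y|$, so $c_j\to(k-1)!\,\omega_{k-1}$ for each $j$. Fix $a$ such that
\begin{equation}\label{cj}
155\,c_2^{\,n}<160\,c_1^{\,n-1}c_{n+1}.
\end{equation}
Fix also $\gamma$ small enough for \eqref{final}, and the corresponding $L$, $F$ and $C_0$. Let
\[
\tilde L=\{(X,y):X\in\psi(y)L\}.
\]

Let $\phi$ be the square of the gauge function of $L$. It is smooth away from the origin, and its Hessian lies between two positive constants. Choose a smooth function $\phi_1\ge0$ with positive definite Hessian which equals $\phi$ outside a compact set. A regularized maximum of $\phi$ and $1+c'|X|^2$, with $c'$ small, will do. For $b>0$ put $\phi_b=b^2\phi_1(\cdot/b)$ and
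\[
\Theta_b(X,y)=\sqrt{\phi_b(X)+a^2}+\sqrt{|y|^2+a^2},\qquad L_b=\{\Theta_b\le1\}.
\]
Outside a set $\{|X|\le Cb\}$ we have $\phi_b=\phi$, and the convexity of $\sqrt\phi$ gives
\[
D^2\sqrt{\phi+a^2}\ge\tfrac12a^2(\phi+a^2)^{-3/2}D^2\phi .
\]
On $\{|X|\le Cb\}$ we have $D\phi_b=O(b)$. It follows that for small $b$ the Hessian of $\Theta_b$ on $L_b$ lies between two positive constants independent of $b$. Also $\Theta_b(0)<\frac12$, so $|D\Theta_b|$ is bounded above and below on $\p L_b$. Hence:
\begin{itemize}
\item[(a)] For small $b$, $\p L_b$ is a Wulff shape with principal curvatures in $[c,1/c]$, where $c>0$ does not depend on $b$. Moreover $L_b\to\tilde L$ as $b\to0$.
\item[(b)] Given $\alpha>0$, the following holds for small $b$. At a point of $\p L_b$ whose unit normal $(\nu',\nu'')$ satisfies $|\nu'|\ge\alpha$, the restriction of the second fundamental form to $(\nu')^\perp\times\{0\}$ is a positive multiple of $g_{\nu'}$.
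\end{itemize}
For (b), note that $\phi_b=\phi$ near such a point. So the slice $\{y=\text{const}\}$ of $\p L_b$ through it is locally a dilate of $\p L$.

\emph{Step 2. The domains.} We apply Lemma \ref{linalg} twice. Both times $g$ ranges over inner products between $c$ and $1/c$ times the Euclidean one.

First let $E$ be any hyperplane, $A=-C_0\,\mathrm{Id}|_E$ and $B=(\Pi+\Pi_y)|_E$, where $\Pi$ is any orthogonal projection of rank $p-1$ in $\R^{n+1}$. The rank of $B$ is at least $p+k-3\ge k$. Take $\lambda$ large enough for this family and for Proposition \ref{smooth}. Let $\Psi$, $r_0$, $s$ and $K$ be the resulting objects of Section \ref{sec5}. Then \eqref{final} holds.

Next let $X\in K$ with $|z|\ge r_0$, and put $T_X=D\Psi(X)^\perp\times\{0\}$. Let $E$ be any hyperplane containing $T_X$, and require $g|_{T_X}$ to be a multiple of $g_{D\Psi(X)}$. Take
\[
A=D^2\Psi|_E,\qquad B=(D\Psi\otimes D\Psi+\Pi_y)|_E .
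\]
This family is compact. The form $B$ has kernel $T_X$ and rank $k-1$, and $\tr_g(A|_{T_X})$ is a positive multiple of $H_F[\Psi]>0$. Take $\lambda'\ge\lambda$ large enough for this family.

Let $w=e^{\lambda'(\Psi-s)}-1$, and for $0<\e<(\lambda')^{-2}$ define
\[
W(X,y)=w(X)+\frac{|y|^2}{\e},\qquad K^\e=\{(X,y):X\in K,\ W(X,y)\le0\}.
\]
On $\p K^\e$ we have $|DW|^2=|Dw|^2+4|w|/\e$, which has a positive lower bound independent of $\e$. So $K^\e$ is a smooth connected compact domain. Since $\Psi\le s$ on $K$,
\[
D^2W\ge\lambda'e^{\lambda'(\Psi-s)}\Big(D^2\Psi+\lambda'\big(D\Psi\otimes D\Psi+\Pi_y\big)\Big).
\]
At the points of $\p K^\e$ with $|z|\ge r_0$, the component $\nu'$ of the normal is a positive multiple of $D\Psi$, and $|\nu'|\ge\alpha$ for some $\alpha=\alpha(\e)>0$. Choose $b=b(\e)\le\e$ so small that (a) and (b) hold. Then $\p K^\e$ is strictly $k$-convex with respect to $\p L_b$. Where $|z|\ge r_0$, this follows from (b) and the choice of $\lambda'$. Where $|z|\le r_0$, it follows from Proposition \ref{smooth}(iii) and the choice of $\lambda$. As at the end of Section \ref{sec5}, $\p K^\e$ is connected.

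\emph{Step 3. The mixed volumes.} For $Y\in\p K^\e$ and $Y'\in K^\e$ we have
\[
0\ge W(Y')-W(Y)\ge\<DW(Y),Y'-Y\>-C|Y'-Y|^2,
\]
where $C$ depends only on $w$ and $K$. Together with the lower bound for $|DW|$ and (a), this shows that Lemma \ref{steiner} applies to $(K^\e,L_b)$ on an interval of $t$ which does not depend on $\e$. As $\e\to0$, the set $K^\e+tL_b$ lies between the two sets $K\times\{0\}+(t\pm o(1))\tilde L$. Hence for small $t>0$, by Lemma \ref{steiner} applied to $(K,L)$,
\begin{align*}
\Vol(K^\e+tL_b)\ \longrightarrow\ &t^{k-1}\int\Vol\big(K+t\psi(y)L\big)\,dy\\
&=\sum_{j=0}^{n+1}\binom{n+1}{j}V_{(j)}(K,L)\,t^{j+k-1}\int\psi^j\,dy .
\end{align*}
Both sides are polynomials in $t$ of degree at most $n+k$, so the coefficients converge. With $\vartheta=(n+1)!/(n+k)!$ this gives
\[
V_{(j+k-1)}(K^\e,L_b)\to\vartheta c_jV_{(j)}(K,L).
\]
Also $\Vol(L_b)\to\Vol(\tilde L)=\vartheta c_{n+1}\Vol(L)$. By \eqref{final} and \eqref{cj}, for small $\e$
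\[
V_{(k+1)}(K^\e,L_b)^n<\frac{160}{\sqrt n}\,V_{(k)}(K^\e,L_b)^{n-1}\Vol(L_b).
\]
This proves Theorem \ref{thm2}.\qed

\section{Discussion on the remaining cases}\label{sec7}

By \cite{X}, the hypersurfaces of Theorem \ref{thm1} are not star-shaped about any point. Moreover, no flow can deform them into a rescaled Wulff shape while keeping $V_{(2)}^n/V_{(1)}^{n-1}$ non-increasing. Our theorems also show that a proof of \eqref{AFk} for the ball, valid for all $k$-convex domains in all dimensions, has to use a property of the ball which some Wulff shapes lack.

Three questions are left open here. The first is whether \eqref{AFk} holds for $k$-convex domains when $L$ is centrally symmetric, and in particular when $L$ is a ball. Our construction depends on the tetrahedron and does not answer this. The second is to find the least dimension in which \eqref{Mink} fails; we have not tried to optimize the number $25600$. The third concerns the infimum of
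\[
\frac{V_{(2)}(K,L)^n}{V_{(1)}(K,L)^{n-1}\Vol(L)}
\]
over all Wulff shapes and all $F$-mean convex domains in a fixed dimension. Theorem \ref{thm1} shows that it is $O(n^{-1/2})$. We do not know whether it is positive.

\end{document}
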